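\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4wide,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\cs}{\mathcal S}
\newcommand{\cp}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\dg}{^{\circ}}

\begin{document}

\title{Super-expanding measures of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct planar Sinai billiards, with finite horizon and smooth disjoint
scatterers of positive curvature, for which every measure of maximal entropy of the
billiard flow has infinite Lyapunov exponent. None of these measures is adapted, which
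settles in the negative a problem left open by Baladi and Demers. The cause is a
periodic orbit that grazes many scatterers on alternating sides, in a table of small
entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dispersing billiards were introduced by Sinai \cite{Si} in 1970 and remain the basic
mechanical example of hyperbolicity with singularities. A particle moves on a torus
and is reflected by convex scatterers. At a collision making an angle $\vf$ with the
normal, the derivative of the collision map has size $1/\cos\vf$, so it blows up at
tangential collisions. The Pesin theory of Katok and Strelcyn \cite{KS} and the
symbolic dynamics of Lima and Matheus \cite{LM} therefore deal with {\bf\em adapted}
measures, those for which the logarithm of the distance to the singularities is
integrable. The Liouville measure is adapted, and one would like to know whether the
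measures of maximal entropy are adapted too.

Baladi and Demers \cite{BD} proved that the collision map of a finite horizon table
has a unique measure of maximal entropy, which is adapted, provided that the table
satisfies a condition of sparse recurrence to the singularities. They pointed out
\cite[\S1.1]{BD} that adaptedness was unknown for the billiard flow. Baladi, Carrand
and Demers \cite{BCD} then obtained uniqueness and adaptedness for the flow, again
under a sparse recurrence condition. Part of this theory has since been freed from
that condition. Carrand \cite{Ca} showed that the flow always has a measure of maximal
entropy, Lima, Obata and Poletti \cite{LOP} showed that at most one such measure is
adapted, and Climenhaga and Day \cite{CD} proved existence and uniqueness for the map.
None of these works decides adaptedness. For the map, the question is raised again in
\cite{CD} and in the survey \cite{DL}.

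Some nonadapted measures are known. Chernov and Troubetzkoy \cite{CT} found measures
of maximal entropy with infinite exponents for the collision map when the horizon is
infinite, but there the entropy itself is infinite. With finite horizon, Climenhaga,
Demers, Lima and Zhang \cite{CDLZ} constructed nonadapted measures of positive entropy
from a periodic orbit with one grazing collision. Outside billiards, measures of
maximal entropy can fail to be adapted for birational maps \cite[Example 4.6]{DDG} and
for Markov interval maps. In the latter case Krzywo\'n \cite{Kr} showed that the
matter is decided by comparing the entropy with the strength of the singularity.

Our starting point is the work of Pedreira and Pinheiro \cite{PP} on expanding Lorenz
maps. They call an ergodic probability {\bf\em super-expanding} if its Lyapunov
exponent is $+\infty$, and they produce such measures from a periodic singularity. An
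orbit that follows the singular orbit for $n$ periods comes doubly exponentially close
to the singularity. These excursions are branches of an induced Markov map, so one can
give them a mass distribution whose tail is too heavy for the logarithm of the
derivative to be integrable.

In the present paper we bring this idea to billiards, and we show that the measures of
maximal entropy of the flow can be super-expanding. The mass distribution is no longer
ours to choose: maximizing the entropy $h$ forces a mass of at least $ce^{-ht}$ on an
excursion of duration $t$. It is the table that has to be chosen. A periodic orbit
with $k$ tangencies on alternating sides acts as a periodic singularity whose strength
is exponential in $k$. The main difficulty is that the scatterers needed for these
tangencies create entropy of their own. We arrange them so that they trap no entropy
and return the particle in only polynomially many ways.

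\section{Statement of main results}

A {\bf\em Sinai table} is the complement, in a flat two-torus, of finitely many
pairwise disjoint convex scatterers with $C^3$ boundaries of positive curvature. It
has {\bf\em finite horizon} if no trajectory makes only tangential collisions. Let
$\Phi^t$ be the billiard flow, which is continuous, and let
$h=h_{top}(\Phi^1)\in(0,\infty)$. Let $T:M\to M$ be the collision map, in the usual
coordinates $(r,\vf)$, and $\tau$ the free flight time. Put
$$\cs_0=\{|\vf|=\pi/2\},\qquad \cs_{\pm n}=\bigcup_{i=0}^nT^{\mp i}\cs_0 .$$
A $T$-invariant probability $\mu$ is adapted if
$\int|\log d(x,\cs_{-1}\cup\cs_1)|\,d\mu<\infty$.

Every $\Phi$-invariant probability is the suspension of a $T$-invariant probability
$\mu$, and by Abramov's formula its entropy is $h_\mu(T)/\int\tau\,d\mu$. We say that
$\mu$ is {\bf\em flow-maximal} if this number equals $h$, that is, if the suspension
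of $\mu$ is a measure of maximal entropy for the flow. Such measures exist for every
finite horizon table \cite[Corollary 1.3]{Ca}.

\begin{maintheorem}\label{TheoA}
For every $a\in(0,1]$ there is a finite horizon Sinai table, with $C^\infty$
scatterers, such that every flow-maximal measure $\mu$ satisfies
\begin{enumerate}[$($i$)$]
\item $\int|\log\cos\vf|^a\,d\mu=+\infty$;
\item $\mu$ is not adapted, and its suspension is not flow adapted in the sense of
\cite{BCD};
\item $\lim_n\frac1n\log\|DT^n(x)\|=+\infty$ for $\mu$ almost every $x$.
\end{enumerate}
\end{maintheorem}

Since $\tau$ is bounded, $(iii)$ says that the Lyapunov exponent of the flow is
infinite as well. In particular, the sparse recurrence condition cannot be removed
from the adaptedness statement of \cite{BCD}. The adapted measures of these tables
still see all the entropy.

\begin{maincorollary}\label{CorB}
For the tables of Theorem~\ref{TheoA},
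$$h=\sup\Big\{h_\nu(T)\Big/\!\int\tau\,d\nu\ ;\ \nu\text{ is adapted}\Big\},$$
and the supremum is not attained.
\end{maincorollary}

The periodic singularity of \cite{PP} is replaced by the following object. A periodic
trajectory $\gamma$ is a {\bf\em zigzag orbit of order $k\ge2$} if
\begin{itemize}
\item it leaves a scatterer $A$ perpendicularly, along a line $\Gamma$;
\item it then touches tangentially, in this order, scatterers $B_1,\dots,B_k$ that
lie alternately on the two sides of $\Gamma$, at points $V_1,\dots,V_k$;
\item it then makes finitely many non-tangential collisions, the last of which is
perpendicular, and retraces its path.
\end{itemize}

\begin{maintheorem}\label{TheoC}
Suppose that a finite horizon Sinai table has a zigzag orbit of order $k$ and period
$\ell$. Then every flow-maximal measure $\mu$ satisfies
$$\int|\log\cos\vf|^{\alpha}\,d\mu=+\infty,\qquad\text{where }
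\alpha=\frac{h\,\ell}{(k-1)\log2}.$$
\end{maintheorem}

This is of use only if $h\ell$ grows more slowly than $k$. Our last theorem shows that
it can grow logarithmically.

\begin{maintheorem}\label{TheoD}
For every odd $k\ge3$ there is a finite horizon Sinai table, with $C^\infty$
scatterers, having a zigzag orbit of order $k$ whose period $\ell$ satisfies
$h\,\ell\le26\log(k+2)$.
\end{maintheorem}

\begin{Remark}
These results concern the flow. We do not decide whether the measure of maximal
entropy of the collision map is always adapted. The last step of our construction is a
dilation, which lowers the entropy per unit time but not the entropy per collision.
\end{Remark}

\section{Zigzag orbits and fast recurrence to the singularities}

In this section the table is any finite horizon Sinai table, and $D$ is the largest
diameter of a scatterer. The letters $c,C$ denote positive constants that may change
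from line to line. A point is {\bf\em regular} if it lies in no $\cs_{\pm n}$. We use
the following known facts. Each has a time reversed version, given by the involution
$\iota(r,\vf)=(r,-\vf)$, which conjugates $T$ to $T^{-1}$.

\begin{enumerate}[(F1)]
\item \cite[\S4.4]{CM} There are $0<c_1<c_2$ and $\Lambda>1$ with the following
property. Call {\bf\em u-curve} (resp.\ {\bf\em s-curve}) the graph of a function
$\vf(r)$, on a compact interval, with difference quotients in $[c_1,c_2]$ (resp.\
$[-c_2,-c_1]$). If a nondecreasing arc $W$, possibly vertical, misses $\cs_n$, then
$T^nW$ is a u-curve and $|W|\le C\Lambda^{-n}$. If $v$ is tangent to a u-curve at
$x$, then $\|DT(x)v\|\ge c\|v\|/\cos\vf(Tx)$.
\item \cite[\S\S4.8--4.9]{CM} For $n\ge1$, the closure of $\cs_n\setminus\cs_0$ is a
finite union of strictly decreasing curves. Each of its points lies on a continuous
strictly decreasing curve in $\cs_n$ with both ends on $\cs_0$.
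\item \cite[Section 3]{BD} Let $\cp$ be the finite partition of
$M\setminus(\cs_{-1}\cup\cs_1)$ into connected components. The elements of
$\bigvee_{i=-j}^{n}T^{-i}\cp$ are the components of
$M\setminus(\cs_{-j-1}\cup\cs_{n+1})$, and their diameters tend to zero uniformly as
$j,n\to\infty$.
\item \cite[\S4.11]{CM} The atom $W^u(x)$ of $\xi=\bigvee_{i\ge1}T^i\cp$ containing a
regular point $x$ is either $\{x\}$ or the maximal unstable manifold of $x$, up to
its endpoints. It misses every $\cs_{-n}$, and its compact subarcs and their backward
images are u-curves. We define $W^s(x)$ by time reversal.
\item \cite[Chapters 5 and 6]{CM} The Liouville measure is ergodic, and its
conditional measures on the curves $W^u(x)$ are equivalent to length. Moreover
(Sinai's fundamental theorem, \cite[Theorem 5.70]{CM}), let
$z\notin\bigcup_{n\ge1}\cs_n$ and $\lambda>0$. On any straight u-curve $W$ in a small
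enough neighborhood of $z$, at least half of the points have a stable manifold that
extends a distance $\lambda|W|$ on both sides.
\end{enumerate}

The {\bf\em word} of length $n$ of a point is the list of the elements of $\cp$
visited at times $0,\dots,n-1$, and $[w]$ is the set of points with word $w$. An
ergodic measure of positive entropy gives full mass to the regular points. Otherwise,
by recurrence, almost every trajectory would have infinitely many tangential
collisions, and there are only countably many such trajectories
(Lemma~\ref{Folk} in the Appendix).

\begin{Lemma}\label{LemSep}
Let $W$ be a nondecreasing arc whose endpoints are joined by a path in
$M\setminus\cs_n$, where $n\ge1$. If $W$ and the path lie in a common disc, then $W$
misses $\cs_n$.
\end{Lemma}

\begin{proof}
The arc misses $\cs_0$ because its endpoints do. If it met $\cs_n$, it would cross
one of the curves of (F2). In the universal cover of $M$ that curve separates the
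endpoints of $W$, so the path would meet it too.
\end{proof}

We now set up a substitute for the induced Markov map of \cite{PP} which does not
require the measure to be adapted.

\begin{Definition}
A {\bf\em gate} is a pair $g=(z,\rho)$, with $z=(r_0,\vf_0)$ and $\rho>0$, such that
the closed disc of center $z$ and radius $4(1+c_1+c_2)\rho$, called the window, lies
in one element of $\cp$. The {\bf\em core} $U(g)$ is the disc of center $z$ and radius
$c_1\rho/(8(1+c_1+c_2))$. A u-curve or s-curve {\bf\em spans} $g$ if it is a graph
over $[r_0-\rho,r_0+\rho]$ whose value at $r_0$ is within $c_1\rho/2$ of $\vf_0$.

A {\bf\em passage} from $g$ to $g'$ with word $w$, of length $n$, is a compact set
$K\subset[w]$ such that every u-curve spanning $g$ has a subcurve $W'\subset K$ for
which $T^nW'$ contains a curve spanning $g'$. Its {\bf\em duration} is
$\sup_K\sum_{i<n}\tau\circ T^i$.
\end{Definition}

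A u-curve and an s-curve that span the same gate intersect. If $K$ is a passage from
$g$ to $g'$ of length $n$ and $K'$ is a passage from $g'$ to $g''$, then
$K\cap T^{-n}K'$ is a passage from $g$ to $g''$ with the concatenated word.

\begin{Lemma}\label{LemMass}
Suppose that there are $\mathcal N$ passages from $g$ to $g$, with distinct words of
the same length and with durations at most $t$. Then some adapted measure $\nu$
satisfies $h_\nu(T)/\int\tau\,d\nu\ge(\log\mathcal N)/t$. In particular,
$\log\mathcal N\le ht$.
\end{Lemma}

\begin{proof}
Let $n$ be the common length and $K$ the union of the passages. The set
$Y=\bigcap_{j\ge0}T^{-jn}K$ is compact and $T^n:Y\to Y$ is continuous. Taking nested
subcurves of a u-curve spanning $g$, we see that every sequence of passages is
followed by a point of $Y$. So the full shift on $\mathcal N$ symbols is a topological
factor of $T^n|_Y$, and the uniform Bernoulli measure lifts to a $T^n$-invariant
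probability of entropy at least $\log\mathcal N$. The average $\nu$ of its first $n$
images is $T$-invariant, with $h_\nu(T)\ge(\log\mathcal N)/n$ and
$\int\tau\,d\nu\le t/n$. It is carried by a compact set disjoint from
$\cs_{-1}\cup\cs_1$.
\end{proof}

Let $\nu$ be an invariant probability carried by the regular points, and let
$\nu^u_y$ be its conditional measures on the atoms of $\xi$. For a gate
$g=((r_0,\vf_0),\rho)$, let $F(g)$ be the set of regular $x\in U(g)$ such that $W^s(x)$
contains a curve through $x$ that spans $g$. For $\kappa>0$, let $E_\nu(g,\kappa)$ be
the set of $y\in U(g)$ such that $\nu^u_y$ gives mass greater than $\kappa$ to each of
the sets $\{\vf\le\vf_0-4c_2\rho\}$ and $\{\vf\ge\vf_0+4c_2\rho\}$.

\begin{Lemma}\label{LemReturn}
For $\nu$ almost every $x\in F(g)$ there is $n(x)$ with the following property. If
$n\ge n(x)$ and $T^nx\in E_\nu(g',\kappa)$, then the word of $x$ of length $n$ is the
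word of a passage from $g$ to $g'$.
\end{Lemma}

\begin{proof}
The partitions $T^{-n}\xi$ increase to the partition into points. By martingale
convergence, for almost every $x\in F(g)$ and all large $n$, the set $F(g)$ has
conditional measure greater than $1-\kappa$ in the atom $T^{-n}W^u(T^nx)$. So, if
$T^nx\in E_\nu(g',\kappa)$, this atom contains points $x_-,x_+\in F(g)$ whose images
under $T^n$ lie in the two sets that define $E_\nu(g',\kappa)$. The arc $V$ of the atom
from $x_-$ to $x_+$ contains $x$, misses $\cs_n$ and has length at most
$C\Lambda^{-n}$.

Let $S_-,S,S_+$ be the spanning arcs of the stable manifolds of $x_-,x,x_+$. Let $K$
be the union of all u-curves in the window of $g$ having both endpoints in
$S_-\cup S\cup S_+$, single points included. It is compact, by the Arzel\`a--Ascoli
theorem. The connected set $S_-\cup S\cup S_+\cup V$ misses $\cs_n$, so $K$ misses
$\cs_n$ by Lemma~\ref{LemSep}. Since $K\cup V$ is connected and lies in the window, all
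its points have the same word.

A u-curve spanning $g$ meets $S_-$, $S$ and $S_+$. Its smallest subcurve $W'$
containing the three intersection points lies in $K$. The u-curve $T^nW'$ passes within
$C\Lambda^{-n}$ of $T^nx_-$, $T^nx$ and $T^nx_+$. For large $n$ it therefore contains a
curve spanning $g'$.
\end{proof}

\begin{Lemma}\label{LemConnect}
Let $z\notin\cs_{-1}\cup\bigcup_{n\ge1}\cs_n$ and
$z'\notin\cs_1\cup\bigcup_{n\ge1}\cs_{-n}$. If $\rho$ is small, depending only on $z$,
and $\rho'$ is small, depending only on $z'$, then there is a passage from
$g=(z,\rho)$ to $g'=(z',\rho')$.
\end{Lemma}

\begin{proof}
Let $\nu$ be the Liouville measure. Apply Sinai's theorem to parallel segments in the
core of $g$, and its time reversal in the core of $g'$. By (F5) and Fubini's theorem,
$F(g)$ has positive measure, and so has $E_\nu(g',\kappa)$ for some $\kappa>0$. By
ergodicity, almost every point of the first set visits the second one infinitely often.
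Now apply Lemma~\ref{LemReturn}.
\end{proof}

The next lemma says that maximal entropy imposes a lower bound on the mass
distribution. Counting the ways of inserting a word is a familiar device in symbolic
dynamics; compare the replacement argument of Garc\'ia-Ramos and Pavlov \cite{GP}.

\begin{Lemma}\label{LemGibbs}
Let $\mu$ be ergodic and flow-maximal. There is a regular point $z$ such that, for each
small $\rho$, the gate $g=(z,\rho)$ has the following property: there is $c>0$ such that
$$\mu([w])\ge c\,e^{-ht}$$
whenever $w$ is the word of a passage from $g$ to $g$ of duration at most $t$.
\end{Lemma}

\begin{proof}
Put $\bar\tau=\int\tau\,d\mu$, so that $H_\mu(\cp\,|\,\xi)=h_\mu(T)=h\bar\tau>0$. By
the chain rule for conditional information and Birkhoff's theorem, the
$\mu^u_y$-measure of the set of points having the same word of length $n$ as $y$ tends
to zero. So the measures $\mu^u_y$ have no atoms, and almost every $y$ has positive
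$\mu^u_y$-mass on both sides of it. The same argument for $T^{-1}$ shows that almost
every $y$ is an interior point of $W^s(y)$.

Hence there are $d,\kappa>0$ and a set $Y$ of regular points, of positive measure, such
that for $y\in Y$ the curve $W^s(y)$ extends a distance $d$ on both sides of $y$, and
$\mu^u_y$ has mass greater than $\kappa$ beyond distance $d$ on each side. Take
$z\in Y$ in the support of $\mu|_Y$. For small $\rho$ we have
$Y\cap U(g)\subset F(g)\cap E_\mu(g,\kappa)$. By Lemma~\ref{LemReturn} there are a set
$G\subset Y\cap U(g)$ of positive measure and $n_0\ge1$ such that the word between two
visits to $G$, at least $n_0$ steps apart, is the word of a passage from $g$ to $g$.

Let $q=\mu([w])$ and $\varrho=\mu(G)/(4n_0)$. We may assume that $q<\varrho$. Fix small
$\ve,\beta>0$. By ergodicity, $\mu(G\cap T^{-N}G)\ge\mu(G)^2/2$ for infinitely many
$N$. For large such $N$, the theorems of Birkhoff and Shannon--McMillan--Breiman give at
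least $c\,e^{N(h\bar\tau-\ve)}$ words $v$ of length $N$ such that
\begin{itemize}
\item $v$ is a concatenation of words of passages from $g$ to $g$, with at least
$\varrho N$ junctions;
\item $v$ is the word of an orbit segment of duration at most $N(\bar\tau+\ve)$;
\item $w$ occurs at most $(q+\ve)N$ times in $v$.
\end{itemize}
Let $I=\lfloor\beta N\rfloor$. In each $v$, insert a copy of $w$ at $I$ of the
junctions, in all possible ways. Each resulting word belongs to a passage from $g$ to
$g$ and has length $N+I|w|$. Applying Lemma~\ref{Folk}$(a)$ to the $I+1$ blocks of $v$,
we see that the duration of this passage is at most
$N(\bar\tau+\ve)+It+2D(I+1)$.

A resulting word contains at most $b=\lfloor(q+\ve)N\rfloor+2|w|I$ occurrences of $w$.
Once we know which $I$ of them were inserted, we recover $v$ and the chosen junctions.
As $b\le\varrho N$ for small $\ve$ and $\beta$, the number of distinct resulting words
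is at least
$$c\,e^{N(h\bar\tau-\ve)}\binom{\lceil\varrho N\rceil}{I}\Big/\binom bI
\ \ge\ c\,e^{N(h\bar\tau-\ve)}\Big(\frac{\varrho N}{b}\Big)^{I}.$$
Apply Lemma~\ref{LemMass}, divide by $N$, and let $N\to\infty$ and then $\ve\to0$. The
terms $h\bar\tau$ cancel and we get
$$\beta\log\frac{\varrho}{q+2|w|\beta}\le\beta h(t+2D).$$
Dividing by $\beta$ and letting $\beta\to0$ gives $q\ge\varrho\,e^{-h(t+2D)}$.
\end{proof}

We turn to the dynamics near a zigzag orbit $\gamma$. Let $z_0\in M$ be its
perpendicular collision with $A$, and put $r(z_0)=0$. A {\bf\em station} is a moment at
which $\gamma$ passes through one of the $V_j$. A line close to $\gamma$ at a station is
described by its {\bf\em height} $y$, the signed distance from $V_j$ at which it cuts
the normal at $V_j$, counted positively into $B_j$, and by its {\bf\em slope} $p$, the
derivative of the height along the direction of motion.

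Ignore the tangential contacts for a moment. From one station to a later one, $(y,p)$
is then transformed by a smooth map fixing the origin. If both heights are counted
towards the same side of $\Gamma$, its linear part is a product of matrices
\begin{equation}\label{EqJacobi}
\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}1&0\\ \omega&1\end{pmatrix},\qquad t,\omega>0,
\end{equation}
with at least one factor of the first kind. No sign appears when $\gamma$ turns back,
because the oblique reflections are undone in reverse order and the perpendicular one
preserves the transversal direction. We use only the finitely many maps that go over at
most two steps.

For $x$ near $z_0$, let $b^+(x)$ be the height at $V_1$ of the line leaving $x$, and let
$b^-=b^+\circ\iota$. Up to a common sign, the differentials of $b^\pm$ at $z_0$ are
$(1+t_1\mathcal K)dr\pm t_1d\vf$, where $t_1$ is the distance from $A$ to $V_1$ and
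$\mathcal K$ is the curvature of $A$ at $z_0$. So $(b^-,b^+)$ are local coordinates, and
the level curves of $b^-$ are increasing. Given a small $\ve>0$ and $n\ge1$, put
$$N=2n(k-1)+1,\qquad\delta=\ve^{2^N},\qquad
\Sigma_n=\{\delta^{3/2}\le b^-,b^+\le\delta\}.$$

\begin{Lemma}\label{LemLeave}
There is $C_0>1$ such that, for all small $\ve$ and all $n\ge1$, there is $m=m(n)$ with
the following properties. The square $\Sigma_n$ misses $\cs_{-m}\cup\cs_m$. In its first
$m$ collisions, the trajectory of any $x\in\Sigma_n$ follows $\gamma$ for $n$ periods,
within distance $C_0\ve$, and $N$ of these collisions are nearly tangential. The point
$T^mx$ is on $A$ and, for a suitable orientation of $r$,
\begin{equation}\label{EqExit}
C_0^{-1}\,b^+(x)^{2^{-N}}\le r(T^mx)\le C_0\,b^+(x)^{2^{-N}}.
\end{equation}
\end{Lemma}

\begin{proof}
Near $V_j$ the boundary of $B_j$ has height $\frac12\mathcal K_j\zeta^2+O(\zeta^3)$ at
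distance $\zeta$ along $\Gamma$. Suppose that a line arrives with a small height $y>0$
and slope $|p|\le y^{3/5}$. It hits $B_j$ at $\zeta=-(1+o(1))\sqrt{2y/\mathcal K_j}$,
and leaves with slope $-(2+o(1))\sqrt{2\mathcal K_jy}$ and height $O(y)$. By
\eqref{EqJacobi}, at each of the next two stations it is on the side of $\Gamma$
opposite to $B_j$, at a distance comparable to $\sqrt y$, and its slope is $O(\sqrt y)$.
If the next station is again $V_j$, which happens when $\gamma$ turns back, the line
misses $B_j$ there. In either case it reaches the next scatterer on the opposite side
with
$$C^{-1}\sqrt y\le y'\le C\sqrt y,\qquad|p'|\le Cy'\le(y')^{3/5}.$$

The line leaving $x\in\Sigma_n$ has height $y_1=b^+(x)$ at $V_1$, and slope at most
$C\delta\le Cy_1^{2/3}\le y_1^{3/5}$ in absolute value. By induction, its height before
the $j$-th nearly tangential collision is within a factor $C^2$ of $y_1^{2^{1-j}}$, and
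so it remains small for $j\le N$. The scatterers hit in this way are
$B_1,\dots,B_k,B_{k-1},\dots,B_1,B_2,\dots$, which makes $N$ collisions in $n$ periods.
The last one is with $B_1$, and \eqref{EqExit} follows. No collision is exactly
tangential, and $\iota\Sigma_n=\Sigma_n$ gives the statement about $\cs_{-m}$.
\end{proof}

The following estimate is the counterpart of the doubly exponential approach to the
singularity in \cite{PP}.

\begin{Lemma}\label{LemDepth}
If $\ve$ is small, there is $c>0$ such that the following holds for all large $n$. If
$x$ visits the same elements of $\cp$ as some point of $\Sigma_n$ at the times
$-m,\dots,m-1$, then $|\log\cos\vf(Tx)|\ge c\,2^N$.
\end{Lemma}

\begin{proof}
By (F3) there is $j_0$, independent of $n$, such that the two orbits are $\ve$-close at
all times $|j|\le m-j_0$. During these times the trajectory of $x$ stays within $C\ve$
of $\gamma$. Cut it at its nearly tangential collisions and number the pieces so that
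piece $0$ contains $x$. Let $d_j$ be the largest distance, in position and direction,
between a flight of piece $j$ and the corresponding line of $\gamma$. Then
$d_j\le C\ve$ for $|j|\le N-j_0-1$.

Let $d=\max(d_{j-1},d_j,d_{j+1})$. At each end of piece $j$, the inclination of the
tangent to the scatterer is the mean of those of the incoming and outgoing lines. So the
collision takes place at distance $O(d)$ from the point of tangency, and the height of
piece $j$ at that station is $O(d^2)$. The products \eqref{EqJacobi} have a positive
upper right entry, so the heights at the two ends determine the piece, and
$d_j\le Cd^2$. Thus the numbers $D_j=\max_{|i|\le j}d_i$ satisfy
$CD_j\le(CD_{j+1})^2$, where $C$ does not depend on $\ve$. For small $\ve$ this gives
$D_1\le\exp(-c2^N)$. Finally, $Tx$ is the collision between the pieces $0$ and $1$, so
$\cos\vf(Tx)\le CD_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{TheoC}}

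The plan is to turn the squares $\Sigma_n$ into passages, to join them to the gate of
Lemma~\ref{LemGibbs} at a bounded cost, and to compare their mass with their depth.

\begin{proof}[Proof of Theorem~\ref{TheoC}]
Almost every ergodic component of a flow-maximal measure is flow-maximal, so we may
assume that $\mu$ is ergodic. Fix $\ve$ so small that Lemmas~\ref{LemLeave}
and~\ref{LemDepth} hold and that $\mathcal I=[C_0\ve^{3/2},\ve/C_0]$ is a nondegenerate
interval. Let $\Sigma_n'$ and $\Sigma_n''$ be the sides $b^+=\delta^{3/2}$ and
$b^+=\delta$ of $\Sigma_n$. Call a u-curve {\em $n$-admissible} if it misses $\cs_{-m}$
and joins $T^m\Sigma_n'$ to $T^m\Sigma_n''$. The images under $T^m$ of the two sides of
$\Sigma_n$ on which $b^-$ is constant are $n$-admissible. Let $W_n$ be one of them.

\begin{Claim}\label{ClaimLimit}
There is a point $z_2\notin\cs_{-1}\cup\bigcup_{j\ge1}\cs_j$ such that, for every small
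$\rho$ and infinitely many $n$, every $n$-admissible curve contains a curve spanning
$(z_2,\rho)$.
\end{Claim}

\begin{proof}[Proof of the claim]
By \eqref{EqExit}, an $n$-admissible curve lies near $z_0$ and contains a graph over
$\mathcal I$. The endpoints of a vertical segment between two such graphs can be joined
in $M\setminus\cs_{-m}$, through the two curves and $T^m\Sigma_n$. By the time reversals
of Lemma~\ref{LemSep} and (F1), the segment has length at most $C\Lambda^{-m}$.

Along a subsequence, the graphs of $W_n$ over $\mathcal I$ converge to a u-curve
$W_\infty$. So all $n$-admissible curves converge to $W_\infty$ over $\mathcal I$. The
flights that end on $W_n$ leave $B_1$ with $\cos\vf\ge c\ve^{3/2}$ and keep away from
the other scatterers, so $W_\infty$ misses $\cs_{-1}$. By (F2) it meets
$\bigcup_{j\ge1}\cs_j$ in a countable set. Take for $z_2$ any other interior point of
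$W_\infty$.
\end{proof}

Fix a small $\rho$ and put $g_1=(\iota z_2,\rho)$ and $g_2=(z_2,\rho)$. From now on $n$
is as in Claim~\ref{ClaimLimit}.

\begin{Claim}\label{ClaimDeep}
There is a passage from $g_1$ to $g_2$, of length $2m$ and duration at most
$2n\ell+2D$, whose word is that of a point of $T^{-m}\Sigma_n$.
\end{Claim}

\begin{proof}[Proof of the claim]
The curves $T^{-m}\Sigma_n'$ and $T^{-m}\Sigma_n''$ are the images under $\iota$ of
$n$-admissible curves. So they contain s-curves $S'$ and $S''$ spanning $g_1$. Let $K$
be the compact union of the u-curves in the window of $g_1$ that join $S'$ to $S''$.
The connected set $T^{-m}\Sigma_n$ lies near $z_0$ and misses $\cs_{2m}$. By
Lemma~\ref{LemSep}, $K$ misses $\cs_{2m}$, and so its points have the same word as the
points of $S'$.

A u-curve spanning $g_1$ has a subcurve $W'\subset K$ joining $S'$ to $S''$. The curve
$T^{2m}W'$ is $n$-admissible, so it contains a curve spanning $g_2$. The bound on the
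duration follows from Lemma~\ref{Folk}$(a)$, by comparison with $2n$ periods of $\gamma$.
\end{proof}

Let $g$ be a small gate given by Lemma~\ref{LemGibbs}. By Lemma~\ref{LemConnect} there
are passages from $g$ to $g_1$ and from $g_2$ to $g$, which do not depend on $n$.
Composing them with the passage of Claim~\ref{ClaimDeep}, we get a passage from $g$ to
$g$ with some word $w_n$ and duration at most $2n\ell+C$. Put $X=|\log\cos\vf|$. By
Lemma~\ref{LemDepth}, an iterate of $[w_n]$ is contained in $\{X\ge c2^N\}$. Hence
$$\mu(X\ge c2^N)\ \ge\ \mu([w_n])\ \ge\ c\,e^{-2n\ell h}\ \ge\ c\,2^{-\alpha N}$$
for infinitely many $N$. So $t^\alpha\mu(X\ge t)$ does not tend to zero as $t\to\infty$,
and $X^\alpha$ is not integrable.
\end{proof}

\section{Tables with many tangencies and small entropy}

Fix an odd $k\ge3$ and put $\theta=10^{-6}/k$. We first build a cluster of $k+1$
scatterers in the $(x,y)$ plane. The line $y=0$ is called the axis.

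Let
$$H_j=\tfrac12\theta^{2j-1}\ \ (1\le j\le k+2),\qquad
s_i=\theta^{2i+2}\ \ (1\le i\le k),\qquad s_{k+1}=H_{k+2}\cot44\dg .$$
For $i\le k$ we have
\begin{equation}\label{EqScales}
H_{i+1}=\frac{s_i}{2\theta},\qquad H_{i+2}=\frac{\theta s_i}2,\qquad s_{i+1}\le\theta s_i .
\end{equation}
Put $V_i=(-s_i,0)$ and $Z_j=(0,(-1)^{j+1}H_j)$. For $i\le k+1$, let $P_i$ be the point
to the left of $V_i$, at an ordinate between those of $V_i$ and $Z_i$, such that the
segments $P_iV_i$ and $P_iZ_i$ both make an angle of $46\dg$ with the axis. Up to a
relative error $O(\theta^2)$, it has ordinate $\pm H_i/2$ and abscissa
$-\frac12H_i\cot46\dg<-0.48H_i$. Consider the convex quadrilaterals
$$\Pi_i=V_iP_iZ_iZ_{i+2}\quad(i\le k),\qquad\Pi_{k+1}=V_{k+1}P_{k+1}Z_{k+1}Z_{k+2}.$$

For $i\le k$, the polygon $\Pi_i$ rests on the axis at $V_i$, from above if $i$ is odd
and from below if $i$ is even. Its edge $V_iZ_{i+2}$ has slope $\pm\theta/2$, and the
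much smaller polygon $\Pi_{i+2}$ fits between this edge and the axis. On the other side
of the axis, $\Pi_{i+1}$ is so large compared with $s_i$ that its edge $V_{i+1}P_{i+1}$
reaches far to the left of $V_i$. The last polygon crosses the axis, and its edge
$V_{k+1}Z_{k+2}$ makes an angle of $44\dg$ with it.

Let $e=(1,\theta)$ in the upper half-plane and $e=(1,-\theta)$ in the lower one. For
$j\ge3$, the point $Z_j$ is a vertex of $\Pi_{j-2}$ and of one other polygon, and the
line through $Z_j$ parallel to $e$ separates the two. In that other polygon, replace
$Z_j$ by a point $Z_j'$ obtained by moving $Z_j$ very slightly towards the axis,
perpendicularly to $e$. The segment $Z_jZ_j'$ is called a {\bf\em neck}. Put $Z_1'=Z_1$
and $Z_2'=Z_2$.

A convex polygon can be approximated by $C^\infty$ curves of positive curvature that
pass through its vertices and are tangent there to prescribed lines, each meeting the
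polygon only at its vertex. We replace the polygons by such curves, bounding convex
bodies $B_1,\dots,B_{k+1}$, with the following tangents.
\begin{itemize}
\item At the points $Z_j$ and $Z_j'$ the tangent is parallel to $e$.
\item At $V_i$, for $i\le k$, the tangent is the axis.
\item At $V_{k+1}$ the tangent is chosen, after $B_k$, so that a particle arriving along
the axis is reflected towards the point of $B_k$ nearest to $V_{k+1}$. This line makes
an angle within $\theta$ of $45\dg$ with the axis, so it lies between the two edges.
\end{itemize}
The bodies are pairwise disjoint, because they are separated by the axis or by lines
parallel to $e$, and they lie in the unit disc. Let $\sigma=10^{-4}H_{k+2}$. We take the
necks so short and the approximation so close that, outside the $\sigma$-neighborhoods
of the vertices, each boundary is within $\sigma$ of the original edge and its tangent
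is within an angle $\theta/10$ of that edge.

The {\bf\em barrier} is the polygonal line formed by the necks, by the chord joining the
two $Z$-vertices of each $B_i$, and by the two half-lines that start at $Z_1$ and $Z_2$
and go away from the axis perpendicularly to $e$. It divides the complement of the
cluster into a left region $\Omega^-$ and a right region $\Omega^+$. By convexity, the
outward normal $\mathbf n$ to the scatterers satisfies $\mathbf n\cdot e\le0$ on the
boundary of $\Omega^-$ and $\mathbf n\cdot e\ge0$ on the boundary of $\Omega^+$. For a
particle with velocity $v=(v_x,v_y)$, put $u=v\cdot e$. Then
\begin{equation}\label{EqMono}
\begin{array}{l}
\text{$u$ does not increase at collisions in $\Omega^-$,}\\
\text{$u$ does not decrease at collisions in $\Omega^+$,}\\
\text{$u$ increases by $2\theta|v_y|$ when the particle crosses the axis.}
\end{array}
\end{equation}
We use $u$ as in the virial arguments of scattering theory. Note that $u$ is
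nondecreasing in $\Omega^+$, and that a particle entering $\Omega^+$ has $u>0$. So such
a particle never returns to $\Omega^-$.

We need names for the parts of the boundary of $\Omega^-$. The {\em inclination} at a
boundary point is the acute angle between the tangent and the axis.
\begin{itemize}
\item The {\bf\em sole} of $B_i$, $i\le k$, is the arc from $V_i$ to $Z_{i+2}$. Its
slope has absolute value at most $\theta$, and at least $\theta/4$ outside the
$\sigma$-neighborhood of $V_i$.
\item The {\bf\em heel} of $B_i$, $i\le k$, is the arc to the left of $V_i$ on which the
inclination is less than $40\dg$. It lies within $\sigma$ of $V_i$.
\item The {\bf\em crowns} are the arcs to the left of the points $Z_j'$ on which the
inclination is less than $40\dg$. They lie within $\sigma$ of the points $Z_j$.
\item The {\bf\em flanks} are the arcs along the edges inclined at $44\dg$ or $46\dg$,
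outside the $\sigma$-neighborhoods of the vertices other than $V_{k+1}$. Their
inclination is between $43\dg$ and $47\dg$.
\end{itemize}
Outside the soles, heels and crowns, the inclination is at least $40\dg$.

The axis cuts $\Omega^-$ into {\bf\em chambers}. For $i\le k$, the chamber $\cR_i$ is
bounded by the axis, the sole of $B_i$, the neck at $Z_{i+2}$, and the scatterer on the
other side of that neck. There are also two unbounded chambers, one touching only $B_1$
and the other only $B_2$. The {\bf\em pocket} of $B_i$ is the region between $B_i$ and
the interval $[-s_i-H_i/4,-s_i]$ of the axis. It meets no other scatterer in its
interior. Finally, put $J_0=(-\infty,-s_1-H_1/4]$ and
$$J_i=[-s_i-H_i/4,\,-s_i-10\sigma]\quad(1\le i\le k),\qquad
J_{k+1}=[-s_{k+1}-H_{k+1}/4,\,-s_{k+1}].$$
By \eqref{EqScales}, these intervals cover the axis to the left of $V_{k+1}$. Over
$J_i$, $i\ge1$, the pocket of $B_i$ is capped by a flank.

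The {\bf\em itinerary} of a trajectory is the list of the scatterers that it hits. We
count only itineraries of trajectories without tangential collisions. These are realized
by open sets of trajectories, so we may assume that no collision occurs on the axis or
at the end of a neck, and that no flight runs along the axis or the barrier. A flight is
{\bf\em steep} if $|v_x|\le1/5$. Its direction is then within $12\dg$ of the vertical.

\begin{Lemma}\label{LemSteep}
The following hold in $\Omega^-$.
\begin{enumerate}[$($a$)$]
\item A steep flight that hits a flank leaves it with $|v_x|>0.9$.
\item A steep flight that joins two scatterers and crosses the axis has an endpoint on a
flank.
\item Suppose that a trajectory enters a chamber from the axis, or starts in $\cR_k$
within $5\sigma$ of $V_{k+1}$ moving upwards. As long as its flights are steep, it makes
at most three collisions before meeting the axis again.
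\end{enumerate}
\end{Lemma}

\begin{proof}
Item $(a)$ is clear, since the outgoing direction is within $16\dg$ of the horizontal.

$(b)$ A steep line through a point of $J_0$ meets no scatterer below the axis, since
these lie within $2H_2$ of the origin and $H_2=\theta^2H_1$. Now take a point of $J_i$,
$i\ge1$, at distance $d$ from $V_i$. On the side of $B_i$, a steep line through this
point first meets $B_i$, at a distance between $0.8d$ and $1.4d$ from the axis. This is
a point of a flank.

$(c)$ In an unbounded chamber there is at most one collision. Consider $\cR_i$, say
above the axis. Let $H=H_{i+2}$ and let $B$ be the scatterer across the neck. Collisions
alternate between $B$ and the sole. Before reaching the sole, the particle hits $B$ at
most once. If that collision sends it downwards, it returns to the axis. Otherwise it
goes up to the sole and then comes down.

The chamber has height at most $H$. So, until the end of that downward flight, the
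abscissa varies by at most $2H/\sqrt{24}<0.41H$. Moreover, this part of the path
contains a point with $x\le-0.48H$. Indeed, for $i=k$ the starting point has $x\le-H$.
For $i<k$ the particle either passes to the left of $P_{i+2}$, or hits the sole below
the level of $P_{i+2}$, which is further to the left. So the path stays in
$x\le-0.07H$, away from the neck and the crown.

A collision that turns a steep downward flight into a steep upward flight has its normal
within $12\dg$ of $(0,1)$, and in this chamber that happens only on the crown. So, if
the downward flight hits $B$, the particle keeps going down and reaches the axis.
\end{proof}

\begin{Lemma}\label{LemMono}
A trajectory segment in $\Omega^-$ crosses the axis at most $500k$ times. Along it,
$v_x(t')\le v_x(t)+0.002$ whenever $t\le t'$.
\end{Lemma}

\begin{proof}
We first show that an arc on which $v_x$ stays in an interval of length $1/20$ crosses
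the axis at most $2k+4$ times. If the interval is contained in $[-1/5,1/5]$, then by
Lemma~\ref{LemSteep}$(a)$ and $(b)$ only the first and last flights of the arc can cross
the axis.

Otherwise $v_x$ has constant sign, and it suffices to show that each of the $k+2$
intervals $J_i$ contains at most two crossings. Three crossings in $J_i$ give an
excursion to each side of the axis with abscissa in $J_i$. For $i=0$ this is impossible,
as there is no scatterer below $J_0$. For $i\ge1$, one of the two excursions is in the
pocket of $B_i$, so $v_y$ changes sign at a collision on a flank. At this collision
$v'-v=2|v\cdot\mathbf n|\mathbf n$ and $|n_x|\ge0.68$. From $|v'_x-v_x|\le1/20$ we get
$|v'-v|\le0.08$, and hence $|v_y|\le0.08$. But then $|v\cdot\mathbf n|>1/2$ and
$|v'-v|>1$, a contradiction.

Now cut the given segment into pieces, starting a new piece as soon as $u$ is more than
$1/40$ below its value at the start of the current one. There are at most $82$ pieces.
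Suppose that one of them contains $2k+5$ crossings. By \eqref{EqMono} and
$|u-v_x|\le\theta$, up to the last of these crossings $v_x$ stays in an interval of
length $1/40+2\theta(2k+6)<1/20$. We have just excluded this. So there are at most
$82(2k+4)\le500k$ crossings, and the total increase of $u$ is at most
$1000k\theta=0.001$.
\end{proof}

The next lemma shows that the cluster traps no entropy.

\begin{Lemma}\label{LemPoly}
The number of itineraries of length $n$ in the cluster is bounded by a polynomial in $n$.
\end{Lemma}

\begin{proof}
It suffices to show that every itinerary is a concatenation of a bounded number of words
of the form $BB'BB'\cdots$, single letters included. A trajectory crosses the barrier at
most twice, so we may treat the two regions separately. In $\Omega^-$ the assertion
follows from Lemma~\ref{LemMono}, because a chamber touches at most two scatterers.

In $\Omega^+$, the function $\Psi=x+\theta|y|$ has derivative $u$ along trajectories, so
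it is convex along them by \eqref{EqMono}. Take segments in $\Omega^+$ with endpoints on
the cluster, and on each of them a time whose distance to both ends tends to infinity.
Around these times a subsequence converges to a complete bounded trajectory in the
closure of $\Omega^+$. On it $\Psi$ is convex and bounded, hence constant.

A level set of $\Psi$ consists of two half-lines perpendicular to $e$ that meet on the
axis. Turning the corner would require a collision on the axis with
$\mathbf n=(-1,0)$, and $\Omega^+$ has no such boundary point. So the limit bounces
perpendicularly between two points where the tangent is parallel to $e$. That is, it runs
along a neck. Consequently there is $t_0$ such that any segment in $\Omega^+$ with
endpoints on the cluster stays close to a single neck orbit, except during its first and
last $t_0$ units of time. There it alternates between two scatterers.
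\end{proof}

The degree of this polynomial depends on $k$. For the trajectories that arrive and leave
almost along the axis we need a much better bound. The {\em angle} of a flight is the
angle, in $[0\dg,180\dg]$, between its velocity and $(1,0)$. Let $\eta=\sigma/2$, in
radians. Note that $\tan\eta<\theta/4$.

\begin{Lemma}\label{LemBack}
The trajectories that come from infinity with angle at most $\eta$, and go to infinity
with angle at least $180\dg-\eta$, have at most $(k+2)^{12}$ itineraries.
\end{Lemma}

\begin{proof}
Such a trajectory stays in $\Omega^-$. Let $f_0,f_1,\dots$ be its flights. Let $f_p$ be
the first one with angle at least $79\dg$, and $f_q$ the last one with angle at most
$101\dg$. Then $q\ge p-1$.

\begin{Claim}\label{ClaimIn}
The collisions that precede $f_p$ form one of at most $(k+1)^4$ words. If $f_p$ is
steep, then it crosses the axis, or it starts in $\cR_k$ within $5\sigma$ of $V_{k+1}$
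and moves upwards.
\end{Claim}

\begin{proof}[Proof of the claim]
A flight with angle at most $\eta$ can hit a sole only where the inclination is at most
$\eta$, hence within $\sigma$ of the corresponding vertex $V_i$. It then leaves with
angle at most $\eta$. So the trajectory begins with a run of such collisions, possibly
empty.

Consider a collision of this run with $B_i$, $i\ge2$, say above the axis. The incoming
line is steeper than the tangent there. By convexity it is below the axis for
$x\le-s_i$, and so it passes through the interior of $B_{i-1}$ at $x=-s_{i-1}$. Hence the
flight starts to the right of $V_{i-1}$, which means that the previous collision is with
$B_{i-1}$. The run is therefore $B_1B_2\cdots B_j$ for some $0\le j\le k$.

Look at the first collision that is not on a sole. If it occurs in a bounded chamber,
the incoming flight started within $\sigma$ of the axis or crossed the axis inside the
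unit disc. So the collision is within $3\sigma$ of the axis: it is in a pocket, or in
$\cR_k$ within $5\sigma$ of $V_{k+1}$. In particular it is not on a crown. Nor can it be
on the crown of $B_1$ or $B_2$, since the particle would then move away from the axis and
escape with the wrong angle. If the inclination is at least $40\dg$, the outgoing angle
is at least $80\dg-\eta$, and the outgoing flight is $f_p$. The remaining case is a
collision on a heel.

Suppose that a flight leaves the heel of $B_i$ with angle $\psi<79\dg$. It heads towards
the axis more steeply than the tangent, so it crosses the axis in $[-s_i-\sigma,-s_i]$.
It thus enters the pocket of $B_{i+1}$, moving to the right, and hits $B_{i+1}$ there, at
a point of inclination $\omega\le47\dg$. It leaves towards the axis with angle
$\psi+2\omega$. Either this new flight is $f_p$, or $\omega<40\dg$ and we are in the same
situation with $i+1$ in place of $i$.

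So the word consists of $B_1\cdots B_j$, then a possibly empty run
$B_iB_{i+1}\cdots B_l$, then one more letter. There are at most
$(k+1)(k^2+1)(k+1)\le(k+1)^4$ such words.

Finally, suppose that $f_p$ is steep. If it starts in a pocket, it heads towards the axis
and crosses it. If it starts in an unbounded chamber, it also crosses the axis, because it
is not the last flight. Otherwise it starts in $\cR_k$ near $V_{k+1}$ and moves upwards.
\end{proof}

By time reversal, the collisions that follow $f_q$ also form one of at most $(k+1)^4$
words. If $q=p-1$, these two words share one letter and determine the itinerary.

Let $q\ge p$. By Lemma~\ref{LemMono}, the flights $f_p,\dots,f_q$ have
$|v_x|\le\cos79\dg+0.002<1/5$, so they are steep. By Lemma~\ref{LemSteep}$(a)$, none of
the $q-p$ collisions between them is on a flank. By Lemma~\ref{LemSteep}$(b)$, none of
$f_{p+1},\dots,f_{q-1}$ crosses the axis. Claim~\ref{ClaimIn} and
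Lemma~\ref{LemSteep}$(c)$ now give $q-p\le3$. The number of itineraries is therefore at
most $(k+1)^8\big(1+\sum_{j=0}^3(k+1)^j\big)\le(k+2)^{12}$.
\end{proof}

\subsection{Proof of Theorems~\ref{TheoD} and~\ref{TheoA} and Corollary~\ref{CorB}}

We close the zigzag orbit with a distant disc, and then we place everything in a table so
large that its other scatterers contribute almost no entropy.

\begin{proof}[Proof of Theorem~\ref{TheoD}]
Let $A$ be the disc of radius $1$ centered at $(-L-1,0)$. Take $L\ge3$ so large that
every segment from $A$ to the unit disc makes an angle at most $\eta$ with the axis. The
trajectory that leaves $A$ along the axis touches $B_1,\dots,B_k$ on alternating sides,
is reflected at $V_{k+1}$, and hits $B_k$ perpendicularly. It is a zigzag orbit of order
$k$, with period $\ell\le2L+2$. Put
$$N_0=(k+2)^{12},\qquad\chi=\frac{\log(2N_0)}{2L-2}.$$

For an itinerary $w$, let $t(w)$ be the infimum of the times, from first to last
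collision, of the trajectory segments that realize it. An itinerary among
$A,B_1,\dots,B_{k+1}$ has the form $w_0Aw_1A\cdots Aw_j$, where the $w_i$ are itineraries
in the cluster and $w_0$, $w_j$ may be empty. By Lemma~\ref{LemBack} there are at most
$N_0$ choices for each of $w_1,\dots,w_{j-1}$, and each of them takes time at least
$2L-2$. The words $w_0$ and $w_j$ take a time at least proportional to their number of
flights, and their number grows polynomially by Lemma~\ref{LemPoly}. Since
$N_0e^{-\chi(2L-2)}=1/2$, we conclude that
$$\mathcal Z:=\sum_we^{-\chi t(w)}<\infty .$$

Take any finite horizon table on the unit torus, with circular scatterers and with the
origin in its interior. Dilate it by a large factor $R$ and add the scatterers
$A,B_1,\dots,B_{k+1}$. The result is a finite horizon Sinai table that contains the
zigzag orbit. In its lift to the plane, call {\em island} either a dilated disc or a copy
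of $A\cup B_1\cup\dots\cup B_{k+1}$. Distinct islands are at distance at least $cR$, and
flights have length at most $CR$. So, for a constant $K_0$ independent of $R$, there are
at most $K_0$ islands up to translation, and at most $K_0$ islands can be reached from
any given one in a single flight. Summing over all itineraries in the plane, up to
translation, we get
\begin{equation}\label{EqSum}
\sum_we^{-\chi t(w)}\le K_0(\mathcal Z+1)\sum_{j\ge0}
\Big(K_0(\mathcal Z+1)e^{-\chi cR}\Big)^j<\infty
\end{equation}
once $R$ is large, because $\mathcal Z$ and $\chi$ do not depend on $R$.

Let $\mu$ be an ergodic measure of positive entropy and $\bar\tau=\int\tau\,d\mu$.
Partition the regular points according to the two scatterers joined by the next flight,
up to translation. This partition is finite, and it is generating by
Lemma~\ref{Folk}$(b)$. So, for $\ve>0$ and large $n$, there are at least
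$e^{n(h_\mu(T)-\ve)}$ itineraries with $n$ flights and $t(w)\le n(\bar\tau+\ve)$. By
\eqref{EqSum}, $h_\mu(T)\le\chi\bar\tau$. The variational principle for the flow gives
$h\le\chi$, and therefore
$$h\ell\le\frac{2L+2}{2L-2}\log(2N_0)\le26\log(k+2).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoA}]
Choose an odd $k$ with $26\log(k+2)\le a(k-1)\log2$; for $a=1$ one can take $k=257$. For
the table of Theorem~\ref{TheoD}, the exponent $\alpha$ of Theorem~\ref{TheoC} is at most
$a$. This gives $(i)$.

Since $a\le1$, the function $X=|\log\cos\vf|$ is not integrable for any flow-maximal
measure. As $d(x,\cs_0)$ is comparable to $\cos\vf(x)$, no such measure is adapted.
Flow adaptedness in \cite{BCD} requires the integrability of the logarithm of the
distance to the flights that start at $\cs_0$. During a fixed time after a collision $x$,
this distance is at most $C\cos\vf(x)$. This proves $(ii)$.

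By (F1),
$$\frac1n\log\|DT^n(x)\|\ge\frac1n\sum_{j=1}^nX(T^jx)-C .$$
Almost every ergodic component of $\mu$ is flow-maximal, so $X$ has infinite integral for
each of them. Birkhoff's theorem gives $(iii)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorB}]
The supremum is at most $h$, and it is not attained by Theorem~\ref{TheoA}$(ii)$. Take an
ergodic flow-maximal measure. The proof of Lemma~\ref{LemGibbs}, with no insertions,
gives at least $c\,e^{N(h\bar\tau-\ve)}$ passages from a gate to itself, with distinct
words of length $N$ and durations at most $N(\bar\tau+\ve)+2D$. Apply Lemma~\ref{LemMass},
and let $N\to\infty$ and then $\ve\to0$.
\end{proof}

\section{Appendix}

The following facts are well known, and we include their short proofs. Trajectories and
scatterers are lifted to the plane.

\begin{Lemma}[Folklore]\label{Folk}
In a finite horizon Sinai table whose scatterers have diameter at most $D$:
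\begin{enumerate}[$($a$)$]
\item the length of a trajectory segment between two collisions exceeds by at most $2D$
the length of any polygonal line with vertices in the same sequence of scatterers;
\item two complete trajectories without tangential collisions coincide if they have the
same itinerary;
\item only countably many trajectories have two or more tangential collisions.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $q_j$ be the collision points of a trajectory and $v_j$ the unit vector from $q_j$ to
$q_{j+1}$. Then $v_j-v_{j-1}$ is a nonnegative multiple of the outward normal at $q_j$.
By convexity,
\begin{equation}\label{EqConvex}
(v_j-v_{j-1})\cdot(q-q_j)\le0\quad\text{for every $q$ in the scatterer of $q_j$.}
\end{equation}
The inequality is strict if $q\ne q_j$ and the collision is not tangential.

$(a)$ The length of a polygonal line is a convex function of its vertices, and its
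gradient with respect to $q_j$ is $v_{j-1}-v_j$. By \eqref{EqConvex}, the trajectory is a
minimum among polygonal lines with the same endpoints. Moving each endpoint costs at most
$D$.

$(b)$ Let $q_j',v_j'$ describe the second trajectory. Put $d_j=q_j'-q_j$, $w_j=v_j'-v_j$
and $G_j=w_j\cdot d_j$. If $\tau_j,\tau_j'$ are the flight times, then
$$G_{j+1}-G_j=(w_{j+1}-w_j)\cdot d_{j+1}+\tfrac12(\tau_j+\tau_j')|w_j|^2 .$$
The first term is nonnegative by \eqref{EqConvex}. As $G_j$ is bounded,
$\sum|w_j|^2<\infty$. So $G_j\to0$ as $j\to\pm\infty$, and the monotone sequence $G_j$
vanishes. The first term then vanishes for all $j$, and the strict form of
\eqref{EqConvex} gives $d_j=0$.

$(c)$ Consider two consecutive tangential collisions. Slide the first tangent line along
its scatterer. To first order, the displaced line has height zero and nonzero slope at
the first point of tangency. It is carried to the second one by a product of matrices as
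in \eqref{EqJacobi}, up to sign, so its height there is nonzero to first order. Hence such
segments are isolated among those with a given itinerary, and there are countably many
itineraries.
\end{proof}

\end{document}
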